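\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hs}{{\mathcal H^1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\sc Global Strichartz estimates for Schr\"odinger equations with rough potentials of Coulomb size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global-in-time Strichartz estimates at positive energies for $-\Delta+V$ on $\R^n$, $n\ge2$, when $|V(x)|\le K/|x|$ at infinity, with no condition there on the sign or the derivatives of $V$. A Coulomb term of any size and a critical singularity at the origin are allowed. The $L^p_tL^q_x$ estimate holds above the energy $(pK/(p-2))^2$, and this threshold is optimal up to the factor $4/\pi^2$. In particular, all non-endpoint estimates hold above any positive energy when $V=o(|x|^{-1})$, although the endpoint estimate and uniform resolvent estimates may fail on every interval. No slower decay is sufficient. The proof replaces Kato smoothing by a weak Huygens principle for the wave equation, from which we deduce that an outgoing wave cannot concentrate again at a much larger scale.
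\end{abstract}

\section{Introduction}

Let $H$ be a self-adjoint operator on $L^2(\R^n)$, $J$ an interval and $w$ a bounded weight. By Kato's theory \cite{Kato}, $we^{-itH}\one_J(H)f$ is square integrable in time for all $f\in L^2$ exactly when the weighted spectral measure of $H$ has a bounded density on $J$. This property is usually derived from a uniform resolvent estimate. Since the work of Rodnianski--Schlag \cite{RS}, it has been the main route to the global Strichartz estimates
\begin{equation}\label{Str}
\|e^{-itH}\one_J(H)f\|_{L^p(\R;L^q(\R^n))}\le C\|f\|_{L^2(\R^n)}.
\end{equation}
In this paper we study \eqref{Str} for $H=-\Delta+V$ with long range potentials for which this route is closed.

For potentials decaying like $|x|^{-2}$ or faster, \eqref{Str} is well understood, even in the presence of critical singularities; see \cite{RS,BPST} and Bouclet--Mizutani \cite{BM}. The last paper raises the problem of global Strichartz estimates for singular long range potentials, such as those of Coulomb type. As a first step, it proves uniform resolvent estimates for a class of repulsive potentials. Mizutani \cite{Miz} then obtained all Strichartz estimates for positive repulsive symbols and for the repulsive Coulomb potential (see also \cite{Tai}), using Isozaki--Kitada parametrices as in Bouclet--Tzvetkov \cite{BT}. More recently, dispersive estimates were proved for smooth attractive potentials on the line \cite{HT} and for the attractive Coulomb potential \cite{GJZ}. All these results on the propagator use bounds on several derivatives of $V$ or an explicit formula.

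If one only knows that $|V(x)|\le K/|x|$ at infinity, a theorem of Kato \cite{Kato59} excludes eigenvalues above $K^2$, but resolvent estimates may fail at every energy. They are available for special oscillating potentials on suitable energy intervals (see, {\it e.g.}, \cite{GJ}). To our knowledge, no global Strichartz estimate was known under Kato's condition, or even under $V=o(|x|^{-1})$.

Our first purpose is to prove \eqref{Str} for this whole class, for every $p>2$, above an explicit energy which tends to Kato's bound $K^2$ as $p\to\infty$. On a single region $|x|\sim R$ the potential is a perturbation for times of order $R$. The difficulty is to sum over infinitely many such regions and time intervals, with neither a parametrix nor a smoothing estimate in $L^2_t$.

Our second purpose is to show that this is essentially all that a size condition can give. The rate $|x|^{-1}$, the exclusion of $p=2$, and the dependence of the threshold on $K$ and $p$ are all necessary. We also show that the repulsive potentials of \cite{BM} need not satisfy any global Strichartz estimate when they decay more slowly than $|x|^{-1}$.

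\section{Notation and main results}

Throughout, $n\ge2$. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and for the operator norm on it, $\Hs$ for the usual Sobolev space, and $B_R=\{|x|\le R\}$. A pair $(p,q)$ is \emph{admissible} if $2\le p\le\infty$, $2\le q<\infty$ and $2/p=n(1/2-1/q)$. For a real function $W$ and $x_0\in\R^n$ we introduce the virial form
$$\mathcal V_{W,x_0}(g)=2\|\nabla g\|^2+\int W\dv\big((x-x_0)|g|^2\big)dx ,$$
which is the form of $-2\Delta-(x-x_0)\cdot\nabla W$.

\begin{assumption}\label{ass}
$V$ is real-valued, $|x|V$ is bounded outside a ball, and:

(1) There are $C,\delta_0>0$ such that, for all $g\in\Hs$,
\begin{gather*}
\||V|^{1/2}g\|+\||x|Vg\|\le C\|g\|_{\Hs},\\
\min\Big\{\|\nabla g\|^2+\int V|g|^2dx,\ \mathcal V_{V,0}(g)\Big\}\ge\delta_0\|\nabla g\|^2-C\|g\|^2.
\end{gather*}

(2) The form sum $H=-\Delta+V$ satisfies $\|e^{-itH}f\|_{L^p([0,1];L^q)}\le C_p\|f\|$ for all admissible pairs with $p>2$.
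\end{assumption}

\begin{example}
Conditions (1) and (2) only restrict the local singularities. They hold whenever $|x|V\in L^\infty(\R^n)$: then (1) is elementary and (2) is contained in \cite{Yaj}. If $n\ge3$, they also hold for the critical potentials of \cite[Theorem 2.11 (1)]{BM}, such as $c|x|^{-2}$ with $c>-(n-2)^2/4$. By Duhamel's formula they are stable under adding any real $V'$ with $|x|V'\in L^\infty$.
\end{example}

We measure the rough part of $V$ at infinity by
$$K(V)=\inf_{V_1}\ \limsup_{|x|\to\infty}|x||V(x)-V_1(x)|,$$
where $V_1$ runs over the real $C^1$ functions with $\langle x\rangle|V_1|+\langle x\rangle^2|\nabla V_1|\in L^\infty$. Thus $K(V)=0$ if $V=Z|x|^{-1}+o(|x|^{-1})$, for any $Z\in\R$. For $2<p<\infty$ we set
$$E_p(K)=\Big(\frac{pK}{p-2}\Big)^2 .$$

\begin{theorem}[Global Strichartz estimates]\label{main}
Let $V$ satisfy Assumption \ref{ass}, let $2<p_*<\infty$ and $E>E_{p_*}(K(V))$. Suppose that $H$ has no eigenvalue in $[E,\infty)$, and put $\Pi=\one_{[E,\infty)}(H)$. Then, for all admissible pairs $(p,q)$, $(\tilde p,\tilde q)$ with $p,\tilde p\ge p_*$,
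$$\|e^{-itH}\Pi f\|_{L^p(\R;L^q)}\le C\|f\|,\qquad
\Big\|\int_0^te^{-i(t-s)H}\Pi F(s)ds\Big\|_{L^p(\R;L^q)}\le C\|F\|_{L^{\tilde p'}(\R;L^{\tilde q'})}$$
for $f\in L^2$ and $F\in L^1_{\rm loc}(\R;L^2)\cap L^{\tilde p'}(\R;L^{\tilde q'})$.
\end{theorem}

The absence of eigenvalues is clearly necessary. It is automatic if $|x|V\in L^\infty$, since $H$ then has no eigenvalue above $K(V)^2$ (see \cite{AHK} for this form of Kato's theorem). Hence we obtain:

\begin{corollary}\label{cor}
Let $V$ be real with $|x|V\in L^\infty(\R^n)$, and let $(p,q)$ be admissible with $2<p<\infty$. Then \eqref{Str} holds with $J=[E,\infty)$ for every $E>E_p(K(V))$. If in addition $V=Z|x|^{-1}+o(|x|^{-1})$ at infinity, it holds for every $E>0$.
\end{corollary}

In the next theorem, $J$ is an arbitrary nonempty open interval in $(0,\infty)$ and $(p,q)$ is admissible.

\begin{theorem}[Optimality]\label{opt} $ $

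{\rm(1)} For each $K>0$ there is a bounded radial $V$ with $|V|\le K/|x|$ such that \eqref{Str} fails whenever $2<p<\infty$ and $J\subset(0,4\pi^{-2}E_p(K))$.

{\rm(2)} If $0\le h(r)\to\infty$ as $r\to\infty$, there is a bounded radial $V$ with $|V|\le h(|x|)/|x|$ such that \eqref{Str} fails for all $J$ and all $p<\infty$.

{\rm(3)} There is a bounded radial $V=O((|x|\log|x|)^{-1})$ such that $\one_{B_1}\one_J(H)$ is not $H$-smooth for any $J$. If $n\ge3$, \eqref{Str} with $p=2$ therefore fails for all $J$.

{\rm(4)} For each $\mu\in(0,1)$ there is a measurable $a:\mathbb S^{n-1}\to[1,2]$ such that, for $V=a(x/|x|)|x|^{-\mu}$, \eqref{Str} fails for all $J$ and all $p<\infty$.
\end{theorem}

\begin{remark}
The optimal threshold lies between $4\pi^{-2}E_p(K)$ and $E_p(K)$; we do not determine it. We also make no claim of uniformity as $E\to0$ when $K(V)=0$. The potential in (3) satisfies all non-endpoint Strichartz estimates above any positive energy, but no uniform resolvent estimate on any interval $J$.
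\end{remark}

\begin{remark}
Let $n\ge3$, $0<\mu<2$ and let $a\ge0$ be bounded. Then $a(x/|x|)|x|^{-\mu}$ belongs to the long range class for which \cite[Theorem 2.19]{BM} gives uniform resolvent estimates, so $H$ has no eigenvalues. By Theorems \ref{main} and \ref{opt} (4), non-endpoint global Strichartz estimates hold at high energy for all such $a$ if and only if $\mu\ge1$.
\end{remark}

\begin{remark}
Here is an outline of the proof. We normalize the energy to $1$ and first study the \emph{wave} equation. Morawetz's dilation identity \cite{Mor}, weighted by $(t^2-|x|^2)^{-\alpha}$, shows that a pulse stays near its light cone. This has two consequences for the Schr\"odinger group. First, the local mass is $L^p$ in time, with scale invariant bounds. Second, an outgoing wave packet at distance $S$ from the origin has small mass in every ball of radius $t^{1/2}$ at times $t\gg S$, because different energies travel at different speeds. The first fact gives the Strichartz estimate on each dyadic shell. The second makes different shells almost orthogonal.

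Several ingredients are borrowed. Gluing short time Strichartz estimates by local energy bounds goes back to Staffilani--Tataru \cite{ST}, and outgoing and incoming cutoffs are used for global estimates in \cite{BT}. The link between Strichartz norms and mass concentration is due to Bourgain \cite{Bou} and B\'egout--Vargas \cite{BV}. Parts (1)--(3) of Theorem \ref{opt} use the resonant potentials of Atkinson--Everitt \cite{AE}, and (2) can also be deduced from the examples with dense point spectrum in \cite{Sim}. Part (4) is a waveguide example in the spirit of Goldberg--Vega--Visciglia \cite{GVV}.
\end{remark}

The paper is organized as follows. Section \ref{s3} fixes the normalization and collects elementary estimates. Section \ref{s4} proves the weak Huygens principle, and Section \ref{s5} derives its consequences for the Schr\"odinger group. The main theorems are proved in Section \ref{s6}. Appendix \ref{app} contains a concentration lemma for the free equation.

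\section{Preliminary materials}\label{s3}

\subsection{Normalization}

Let $V,p_*,E$ be as in Theorem \ref{main}. The condition on $E$ reads $K(V)/\sqrt E<1-2/p_*$, so we can fix $K',\kappa,\alpha,\beta$ with
$$K(V)<K',\qquad K'/\sqrt E<\kappa<2\alpha,\qquad 1/p_*<\beta<1/2-\alpha .$$
We fix $V_1$ as above and $R_0$ such that $|x||V-V_1|\le K'$ for $|x|\ge R_0$. For $k\ge\sqrt E$ let
$$H_k=-\Delta+V^k,\qquad V^k(x)=k^{-2}V(x/k).$$
This operator is conjugate to $k^{-2}H$ by a dilation. \emph{All estimates below are uniform in $k$.} We fix a smooth $b:\R^n\to[0,1]$ with $b=0$ on $B_{1/2}$ and $b=1$ outside $B_1$.

We need estimates centered at the origin and also at distant points. The next definition covers both cases. In it, $\rho_0$ is a large constant, and the other constants are independent of $\rho_0$, $\rho$ and $R$.

\begin{definition}
Let $\rho_0\le\rho\le R\le\rho^2$. An operator $L=-\Delta+W$ is \emph{of type $(\rho,R)$} if:
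\begin{itemize}
\item[(T1)] $\||W|^{1/2}g\|+\||x|Wg\|\lesssim\|g\|_\Hs$ and $\|g\|_\Hs^2\lesssim\langle(L+C)g,g\rangle$ for $g\in\Hs$.
\item[(T2)] $|W|\lesssim(R+|x|)^{-1}$ for $|x|\ge\rho/2$, and for all $x$ if $\rho<R$. For $|x|\ge R$ we have $W=W_1+W_2$, where $|x||W_1|+|x|^2|\nabla W_1|\lesssim1$ and $|x||W_2|\le\kappa$.
\item[(T3)] For some $x_0\in B_R$, with $x_0=0$ if $\rho=R$,
$$\|g\|_\Hs^2\lesssim\mathcal V_{W,x_0}(g)+C\|(L-1)g\|^2,\qquad g\in D(L).$$
\end{itemize}
\end{definition}

By (T1) and the identity $\langle L\zeta g,\zeta g\rangle=\re\langle Lg,\zeta^2g\rangle+\|g\nabla\zeta\|^2$ for a real cutoff $\zeta$, we have
\begin{equation}\label{cacc}
\|g\|_{\Hs(\mathcal A)}\lesssim\|g\|_{L^2(\mathcal A')}+\|Lg\|_{L^2(\mathcal A')},\qquad g\in D(L),
\end{equation}
where $\mathcal A'$ is the $1$-neighborhood of $\mathcal A$. Also $D(L)\subset\mathcal H^2_{\rm loc}(\R^n\setminus0)$, so identities obtained with the multiplier $x\cdot\nabla g$ hold away from the origin. They extend across it by a cutoff argument, because their flux is $O(|x||\nabla g|^2)$ and $|x|Wg\in L^2$. Multipliers in $\Hs$ are allowed by the definition of $L$.

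\begin{lemma}\label{types}
There are constants $C_0$ and $C_1\ge9$ such that:

{\rm(1)} $H_k$ is of type $(R,R)$ for all $R\ge C_0k$.

{\rm(2)} Let $S\ge C_0k$, $|x_*|\le2S$ and $R=C_1S$. With the origin moved to $x_*$, the operator $H_{k,S}=-\Delta+b(400x/S)V^k$ is of type $(R^{1/2},R)$.
\end{lemma}

\begin{proof}
(T1) and (T2) follow by scaling, provided $C_1$ is so large that $C_1K'\le(C_1-2)\kappa\sqrt E$. We prove (T3), in both cases about the original origin.

(1) Assumption \ref{ass} gives $\mathcal V_{V^k,0}(g)\ge\delta_0\|\nabla g\|^2-Ck^{-2}\|g\|^2$ and
$$\|g\|^2\le C\|\nabla g\|^2+Ck^{-2}\|g\|^2+\|(H_k-1)g\|\|g\|.$$
This proves (T3) for large $k$. If (T3) failed for bounded $k$, there would be $k\ge\sqrt E$ and $g_j\in D(H)$ with $\|g_j\|_\Hs=1$, $(H-k^2)g_j\to0$ and $\limsup\mathcal V_{V,0}(g_j)\le0$. Since $k^2$ is not an eigenvalue, $g_j\to0$ weakly. Hence $g_j\to0$ in $L^2_{\rm loc}$, and in $\mathcal H^1_{\rm loc}$ by \eqref{cacc}. It follows that $\|\nabla g_j\|^2-k^2\|g_j\|^2\to0$. Integrating the term with $V_1$ by parts, we get the contradiction
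$$\mathcal V_{V,0}(g_j)\ge2\|\nabla g_j\|^2-2K'\|g_j\|\|\nabla g_j\|-o(1)\to\frac{2k(k-K')}{1+k^2}>0.$$

(2) The potential $W$ of $H_{k,S}$ is $O(1/S)$, and the same integration by parts gives
$$\mathcal V_{W,0}(g)\ge2\|\nabla g\|^2-(\kappa+C/S)\|g\|_\Hs^2\ge(1-\kappa-C'/S)\|g\|_\Hs^2-\|(H_{k,S}-1)g\|\|g\|.$$
Since $\kappa<1$, (T3) follows.
\end{proof}

\subsection{Finite speed of propagation}

A small number $\eta\in(0,10^{-4})$ will be fixed in Section \ref{s4}. For real $\chi\in C_0^\infty((1-\eta,1+\eta))$ we set
$$Y(s)=e^{-is\sqrt L}\chi(\sqrt L),\qquad U(t)=e^{-itL}\chi(\sqrt L),$$
both being zero on the negative spectral subspace. All statements hold for every such $\chi$, with constants depending on $\chi$. We write $\tilde\chi$ for another such cutoff, with $0\le\tilde\chi\le1$ and $\tilde\chi\chi=\chi$. The letter $N$ denotes an arbitrarily large fixed number, on which constants may depend. Part (1) below is the argument of Cheeger--Gromov--Taylor \cite{CGT}.

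\begin{lemma}\label{speed}
{\rm(1)} Let $L$ satisfy {\rm(T1)} and $L\ge-c$, where $0\le c\lesssim1$. Let $d\ge(1+4c)|s|+1$. If $\operatorname{dist}(\mathcal A,\mathcal B)\ge d$, then $\|\one_{\mathcal A}Y(s)\one_{\mathcal B}\|\lesssim(d-|s|)^{-N}$. If $L'\ge-c$ satisfies {\rm(T1)} and has the same potential within distance $d$ of $\mathcal A$, then $\|\one_{\mathcal A}(Y(s)-Y'(s))\|\lesssim(d-|s|)^{-N}$.

{\rm(2)} Let $L$ be of type $(\rho,R)$, $\rho\le r_1<r_2\le\rho^N$ and $r_2-r_1\ge|s|+\rho/2$. Then
$$\|\one_{|x|\ge r_2}Y(s)\one_{|x|\le r_1}\|=O(\rho^{-\infty}).$$
\end{lemma}

\begin{proof}
(1) We have $Y(s)=(2\pi)^{-1}\int\hat F(\sigma)\cos(\sigma\sqrt{L+c})d\sigma$, where $F(\mu)=e^{-is\sqrt{\mu^2-c}}\chi(\sqrt{\mu^2-c})$. On the support of $F$, the first derivative of $\sqrt{\mu^2-c}$ is at most $1+2c$ in modulus, and the higher ones are $O(c)$. Hence $|\hat F(\sigma)|\lesssim(|\sigma|-|s|)^{-N-1}$ for $|\sigma|\ge d$. The range $|\sigma|<d$ does not contribute, since the wave equation propagates at speed one.

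(2) Suppose first that $|s|\le c_1r_2$ with $c_1$ small, and only that $r_2-r_1\ge|s|+\rho^{1/2}$. By the second assertion of (1) we may replace $W$ by $W\one_{|x|\ge r_2/2}$. The first assertion then applies with $c=C/r_2$ and gives the bound.

In general we factor $Y(s)$, using $\tilde\chi$. Starting from $r=r_2$, each factor uses the time $c_1r$ (or the time remaining, if that is smaller) and lowers $r$ by this time plus $\rho^{1/2}$. There are $O(\log\rho)$ factors, so $r$ stays above $r_1$. Apply the first case to each of them.
\end{proof}

The Schr\"odinger group is a superposition of wave propagators:
\begin{equation}\label{sub}
U(t)=m_t(\sqrt L)Y(2t),\qquad m_t(\lambda)=e^{-it(\lambda^2-2\lambda)}\tilde\chi(\lambda)^2=\int k_t(s)e^{-is\lambda}\tilde\chi(\lambda)ds .
\end{equation}
Here $|m_t|\le1$ and $|k_t|\lesssim1$, and integration by parts gives $|k_t(s)|\lesssim\langle s\rangle^{-N}$ for $|s|\ge4\eta|t|$. With Lemma \ref{speed} (1), this shows that
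\begin{equation}\label{maxv}
\|\one_{\mathcal A}U(t)\one_{\mathcal B}\|\lesssim d^{-N}\quad\text{if }d=\operatorname{dist}(\mathcal A,\mathcal B)\ge C(1+|t|).
\end{equation}

\subsection{A local estimate}

\begin{lemma}\label{hole}
There is $\eta_0>0$ such that, for each $\ep>0$, there are $C_\ep,D_\ep$ with the following property. If $L$ is of type $(\rho,R)$, $|\lambda-1|\le\eta_0$ and $g\in D(L)$, then
$$\|g\|^2_{\Hs(B_{3R})}\le\ep\|g\|^2_{\Hs(B_{D_\ep R})}+C_\ep R^2\|(L-\lambda)g\|^2_{L^2(B_{D_\ep R})}.$$
\end{lemma}

\begin{proof}
We may center the balls at $x_0$. For $r\ge R$ let $g_r=(1-b((x-x_0)/2r))g$. The virial identity reads
$$\mathcal V_{W,x_0}(g_r)=2\re\big\langle(L-\lambda)g_r,(x-x_0)\cdot\nabla g_r+\tfrac n2g_r\big\rangle .$$
The commutator of $L$ with the cutoff is $O(r^{-1}(|g|+|\nabla g|))$ and is supported in $B_{2r}\setminus B_r$. For small $\eta_0$, (T3) therefore gives
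$$\|g\|^2_{\Hs(B_r)}\le C\|g\|^2_{\Hs(B_{2r}\setminus B_r)}+Cr^2\|(L-\lambda)g\|_{L^2(B_{2r})}^2 .$$
Add $C\|g\|^2_{\Hs(B_r)}$ to both sides, divide by $C+1$ and iterate (the usual hole-filling argument).
\end{proof}

\section{A weak Huygens principle}\label{s4}

\begin{proposition}\label{huy}
If $\eta$ is small enough and $\rho_0$ is large enough, the following holds. Let $L$ be of type $(\rho,R)$ and $R\le T\le\rho^N$. Let $\varphi$ be supported in $B_\rho$ with $\|\varphi\|=1$, and put $u(t)=Y(t-5\rho)\varphi$. Then
\begin{equation}\label{huy1}
\int_T^{2T}\int_{t-|x|\ge2\rho}(t-|x|)^{1-\alpha}|u|^2dxdt\lesssim T\rho^{1-\alpha}(T/R)^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the dilation identity.} Let $r=|x|$, $\tau_\pm=t\pm r$, $u_\pm=u_t\pm u_r$ and $|\partial u|^2=|u_t|^2+|\nabla u|^2$. Let $\nabla_\perp$ be the angular part of the gradient. Put $X=t\partial_t+x\cdot\nabla$, so that $Xu=(\tau_+u_++\tau_-u_-)/2$. With $Z=X+\frac{n-1}2$, define
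$$P_0=2\re(\bar u_tZu)-t(|u_t|^2-|\nabla u|^2),\qquad \mathbf P=2\re(\nabla\bar u\,Zu)+x(|u_t|^2-|\nabla u|^2).$$
Since $u_{tt}-\Delta u=-Wu$, we have
\begin{equation}\label{div}
\partial_tP_0-\dv\mathbf P=-W\big(X|u|^2+(n-1)|u|^2\big).
\end{equation}
A direct computation gives
$$P_0=P+(n-1)\re(\bar uu_t),\qquad\frac{2(tP_0+x\cdot\mathbf P)}{\tau_+\tau_-}=\mathcal D+2(n-1)\frac{\re(\bar uXu)}{\tau_+\tau_-},$$
where
$$P=\frac{\tau_+}2|u_+|^2+\frac{\tau_-}2|u_-|^2+t|\nabla_\perp u|^2,\qquad\mathcal D=\frac{\tau_+}{\tau_-}|u_+|^2+\frac{\tau_-}{\tau_+}|u_-|^2+2|\nabla_\perp u|^2 .$$

\emph{Step 2: the weight.} Large constants $M$, $A$ and $M'\ge M$ will be chosen in this order. Let $G=(\tau_+\tau_-)^{-\alpha}h(t)$, where
$$h(t)=(t/R)^\alpha e^{-At/R}\quad(t\le MR),\qquad h(t)=h(MR)\Big(\frac{T+MR}{T+t}\Big)^3\quad(t\ge MR).$$
Let $\Theta$ be a smooth nondecreasing function of $\tau_-/\rho$, equal to $0$ for $\tau_-\le\rho$ and to $1$ for $\tau_-\ge2\rho$. We put
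$$\varpi=\frac{\tau_-}{R+t},\qquad\mathcal N=\frac{\tau_+}{\tau_-}|u_+|^2+\varpi|u_-|^2+|\nabla_\perp u|^2,\qquad v=u-iu_t,$$
$$\mathcal I=\iint\Theta G\,\mathcal N,\qquad\mathcal J=\iint\Theta G\varpi|v|^2,\qquad\mathfrak d=\rho^{1-\alpha}R^{-\alpha}.$$
Both integrals are finite. Inside the cone $\tau_->0$,
\begin{equation}\label{low}
\varpi(|\partial u|^2+|u|^2)\lesssim\mathcal N+\varpi|v|^2 .
\end{equation}
For $t\in[T,2T]$ we have $G\varpi\ge c_{A,M}\tau_-^{1-\alpha}T^{-1-\alpha}$. So it suffices to prove $\mathcal I+\mathcal J=O(\mathfrak d)$. Constants in $O(\mathfrak d)$ may depend on all the fixed parameters. Other constants do not depend on $M,A,M',\eta,\chi$ unless this is indicated.

Two regions are harmless. In the \emph{early region} $\{\tau_-\ge\rho/2,\ t\le M'\rho\}$ we have $G=O((\rho R)^{-\alpha})$. Since $u$ and $u_t$ are bounded in $\Hs$, (T1) shows that the integral of
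$$G\big(|\partial u|^2+(1+|W|)|u|^2+r|W|(|u|+|u_t|)|\partial u|\big)$$
over this region is $O(\mathfrak d)$. In the \emph{strip} $\{\rho/2\le\tau_-\le2\rho,\ t\ge5\rho\}$, the integral of $tG(|\partial u|^2+|u|^2)$ is $O(\mathfrak d)$. Indeed, the part $t\le T^{10}$ is $O(\rho^{-\infty})$ by Lemma \ref{speed} (2) and \eqref{cacc}, and the rest is $O(T^{-7})$ by the decay of $h$. Every term below in which $\Theta$ is differentiated is covered by these two bounds.

Testing \eqref{div} against $\Theta G$ now gives
\begin{equation}\label{id}
\iint\Theta G\Big(\alpha\mathcal D-\frac{h'}hP+WX|u|^2+(n-1)(W|u|^2+\mathcal E)\Big)=O(\mathfrak d),
\end{equation}
where $\mathcal E=2\alpha\re(\bar uXu)/(\tau_+\tau_-)-(h'/h)\re(\bar uu_t)$. If $t\ge M'\rho$ and $\tau_-\ge\rho$, then $R\le\rho^2$ implies $(t\varpi)^{-1}\le\nu:=1/M'+1/\rho$. Hence, in that region,
\begin{equation}\label{err}
|\mathcal E|\le C_{A,M}\Big(\frac{|u||u_+|}{\tau_-}+\frac{|u||\partial u|}t\Big)\le C'_{A,M}\,\nu^{1/2}(\mathcal N+\varpi|v|^2).
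\end{equation}

\emph{Step 3: $v$ is small.} Since $v=(1-\sqrt L)u$, it is the convolution in time of $u_t$ with a kernel bounded by $C_N\eta^2\langle\eta t\rangle^{-N}$. On the support of $\Theta$, a time shift of at most $\rho^{1/2}$ changes $G\varpi$ by at most a factor $2$, if $\rho_0$ is large. Larger shifts contribute $O(\rho^{-\infty})$. Young's inequality and the bounds on the harmless regions give
\begin{equation}\label{J}
\mathcal J\le C\eta^2\mathcal I+O(\mathfrak d).
\end{equation}

\emph{Step 4: the potential term.} Let $W^\sharp=b(x/2R)W_1$, $W^\flat=W-W^\sharp$ and $W^0=\one_{B_{2R}}W^\flat$. Let $\sigma$ be a smooth function of $r/t$, equal to $1$ for $r\le t/4$ and to $0$ for $r\ge t/2$. From $u=iu_t+v$ we get $\partial_t|u|^2=2\re(\bar vu_t)$ and
\begin{equation}\label{split}
X|u|^2=r\im(\bar u_-u_+)+2\re\big(\bar v(Xu-\sigma tu_t)\big)+\sigma t\partial_t|u|^2 .
\end{equation}
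In \eqref{id} we integrate the terms $W^\sharp X|u|^2$ and $W^\flat\sigma t\partial_t|u|^2$ by parts, using that $W$ does not depend on $t$. Apart from terms with a derivative of $\Theta$, the resulting integrands, as well as $\Theta GW|u|^2$, are bounded by
$$C(1+t|h'/h|)\,\Theta G\big(|W^0|+(R+r)^{-1}\big)|u|^2 .$$
For $\tau_-\ge\rho$ we have $(R+r)^{-1}\le2\varpi/\rho$. So the part with $(R+r)^{-1}$ obeys the bound in \eqref{err}.

Next, $|Xu-\sigma tu_t|\lesssim(r/t)(\tau_+|u_+|+\tau_-|u_-|)$. Wherever $|W^\flat|\lesssim(R+r)^{-1}$, it follows that
\begin{equation}\label{verr}
|W^\flat||v||Xu-\sigma tu_t|\lesssim|v|\frac{\tau_+|u_+|+\tau_-|u_-|}{R+t}\lesssim(\varpi|v|^2)^{1/2}\mathcal N^{1/2}.
\end{equation}
After these integrations by parts, every term contributes $O(\mathfrak d)$ on the early region. We may thus restrict to $t\ge M'\rho$.

\emph{Step 5: the main terms.} Suppose $M'\rho<t<MR$. Then $\rho<R$, so $|W^\flat|\lesssim(R+r)^{-1}$ everywhere, and Step 4 covers $W^0$ as well. Since $h'/h=\alpha/t-A/R$,
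$$\alpha\mathcal D-\frac{h'}hP\ge\frac{\alpha\tau_+}{2\tau_-}|u_+|^2+\alpha|\nabla_\perp u|^2+\frac{A\tau_-}{2R}|u_-|^2,$$
whereas
$$r|W^\flat||u_+||u_-|\le\frac{Ct}R|u_+||u_-|\le\frac{\alpha\tau_+}{4\tau_-}|u_+|^2+\frac{C'M\tau_-}R|u_-|^2 .$$
With $A=2C'M+2$, the difference is at least $\alpha\mathcal N/4$.

Suppose $t>MR$. Then $h'\le0$ and $r|W^\flat-W^0|\le\kappa$. Since $\mathcal D\ge2|u_+||u_-|$,
$$\alpha\mathcal D-\frac{h'}hP-r|W^\flat-W^0||u_+||u_-|\ge\Big(\alpha-\frac\kappa2\Big)\mathcal D\ge\frac12\Big(\alpha-\frac\kappa2\Big)\mathcal N .$$
This inequality is the source of the threshold $E_p$.

\emph{Step 6: the local terms.} It remains to bound the terms with $W^0$ for $t>MR$. On $B_{2R}$ we have $\sigma=1$, so the first two terms of \eqref{split} add up to $x\cdot\nabla|u|^2$. Also $t|h'/h|\le3$. By (T1), all these terms are bounded by
\begin{equation}\label{loc}
C\int_{MR}^\infty t^{-2\alpha}h(t)\|u(t)\|_{\Hs(B_{3R})}^2dt .
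\end{equation}
Let $T'=2^jMR$ with $j\ge0$, and let $\gamma\in C_0^\infty((1/2,4))$ equal $1$ on $[1,2]$. Put $g_\lambda=\int e^{i\lambda t}\gamma(t/T')u(t)dt$. Then $(L-\lambda^2)g_\lambda$ is the Fourier transform of $2\gamma'u_t/T'+\gamma''u/T'^2$. We take $5\eta\le\eta_0$ and apply Lemma \ref{hole} for $|\lambda-1|\le2\eta$. The other values of $\lambda$ contribute $O(T'^{-\infty})$. By Plancherel's theorem,
$$\int_{T'}^{2T'}\|u\|^2_{\Hs(B_{3R})}dt\le C(\ep+C_\ep M^{-2})\int_{T'/2}^{4T'}\int_{B_{D_\ep R}}(|\partial u|^2+|u|^2)+O(T'^{-\infty}).$$
If $M\ge8D_\ep+8$, then on the last domain $\Theta=1$, $\varpi\gtrsim1$ and $G\gtrsim T'^{-2\alpha}h(T')$. By \eqref{low}, the quantity \eqref{loc} is at most $C(\ep+C_\ep M^{-2})(\mathcal I+\mathcal J)+O(\mathfrak d)$.

Collecting all terms, we obtain
$$\mathcal I\le\big(C\ep+CC_\ep M^{-2}+C_{A,M}\nu^{1/2}\big)(\mathcal I+\mathcal J)+C(\mathcal I\mathcal J)^{1/2}+O(\mathfrak d).$$
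Choose $\eta$ and $\ep$ small, then $M$ large (which fixes $A$), then $M'$ and $\rho_0$ large. Together with \eqref{J}, this gives $\mathcal I+\mathcal J=O(\mathfrak d)$.
\end{proof}

\begin{corollary}\label{hc}
Let $L$ be of type $(\rho,R)$, and let $J$ be an interval. Then
\begin{align}
\|\one_{B_{s-\Lambda}}Y(s)\one_{B_\rho}\|^2&\lesssim(\rho/\Lambda)^{1-\alpha}(1+s/R)^\alpha,&&10\rho\le\Lambda\le s\le\rho^N,\label{ha}\\
\|\one_J(\sqrt L)\chi(\sqrt L)\one_{B_\rho}\|^2&\lesssim(\rho|J|)^{1-2\alpha},&&\rho\le|J|^{-1}\le\rho^N,\label{hb}\\
\|\one_{B_t}U(t)\one_{B_\rho}\|^2&\lesssim(\rho/t)^{1-\alpha}(1+t/R)^\alpha,&&\rho\le t\le\rho^N.\label{hd}
\end{align}
\end{corollary}

\begin{proof}
Let $\varphi$ and $u$ be as above. For \eqref{ha}, take $T=s+10R$ in \eqref{huy1}. There is $s'\in[s,2T]$ for which $\|\one_{B_{s'-\Lambda+2\rho}}Y(s')\varphi\|^2$ obeys the required bound. Evolve back to time $s$. By Lemma \ref{speed} (2), the rest of $Y(s')\varphi$ contributes $O(\rho^{-\infty})$ in $B_{s-\Lambda+\rho}$.

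For \eqref{hb}, let $\ell=1/|J|$ and $T=\ell+10R$. On some interval $I\subset[T,2T]$ of length $\ell$, the integral in \eqref{huy1} is $\lesssim\ell\rho^{1-\alpha}(T/R)^\alpha$. If $\lambda_0$ is the center of $J$, then $|\int_Ie^{it(\lambda_0-\lambda)}dt|\ge\ell/2$ for $\lambda\in J$. The region $\tau_-\le2\rho$ contributes $O(\rho^{-\infty})$, and $\int_{I\cap\{\tau_->0\}}\tau_-^{\alpha-1}dt\lesssim\ell^\alpha$. By the Cauchy--Schwarz inequality in $t$,
$$\|\one_J(\sqrt L)\chi(\sqrt L)\varphi\|^2\lesssim\ell^{-2}\Big\|\int_I|u|dt\Big\|^2\lesssim(\rho/\ell)^{1-\alpha}(T/R)^\alpha .$$
Since $T/R\lesssim\ell/\rho$, this gives \eqref{hb}.

For \eqref{hd} we may assume $t\ge20\rho$. Use \eqref{sub} and \eqref{ha} with $s=2t$, $\Lambda=t/2$. By Lemma \ref{speed} (2), $\one_{B_t}m_t(\sqrt L)\one_{|x|\ge3t/2}=O(\rho^{-\infty})$.
\end{proof}

\section{Propagation estimates for the Schr\"odinger group}\label{s5}

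From now on $U(t)$ refers to $H_k$, unless stated otherwise. For all $R\ge C_0k$, $t\neq0$ and intervals $J$, we have
\begin{equation}\label{cent}
\|\one_{B_{|t|}}U(t)\one_{B_R}\|\lesssim(R/|t|)^\beta,\qquad\|\one_J(H_k)\chi(\sqrt{H_k})\one_{B_R}\|\lesssim(R|J|)^\beta .
\end{equation}
To see this, let $T=|t|$ or $T=1/|J|$; we may assume $T\ge R$. Define $\delta>0$ by $(1-\delta)(1/2-\alpha)=\beta$, and apply Corollary \ref{hc} with both scales equal to $\max(R,T^\delta)$. Negative times follow by complex conjugation.

\subsection{Local mass estimates}

The following bound replaces Kato smoothing.

\begin{proposition}\label{smooth}
Let $R\ge C_0k$ and $p>1/\beta$. Then
$$\sum_{m\in\mathbb Z}\ \sup_{mR\le t\le(m+1)R}\|U(t)f\|_{\Hs(B_R)}^p\lesssim\|f\|^p .$$
\end{proposition}

\begin{proof}
Consider at most $m$ times $t_j$ with $|t_i-t_j|\ge R$ for $i\ne j$, and functions $\varphi_j$ supported in $B_R$. Let $\Gamma_m<\infty$ be the best constant in
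$$\Big\|\sum_jU(t_j)\varphi_j\Big\|\le\Gamma_m\Big(\sum_j\|\varphi_j\|^2\Big)^{1/2}.$$
We claim that $\Gamma_m\lesssim m^{1/2-\beta}$. By duality, the $m$-th largest of the numbers $\|\one_{B_R}U(t_j)f\|$ along any $R$-separated sequence is then $O(m^{-\beta}\|f\|)$. Together with \eqref{cacc}, and with $2R$ in place of $R$, this proves the proposition.

Put $T=mR$, and suppose first that the $t_j$ lie in an interval of length $T$. Let $w=\langle x/R\rangle^{-1}$. By \eqref{maxv}, $\|\one_{B_R}U(t_j)f\|\lesssim\|wU(t)f\|$ for $|t-t_j|\le R/2$. Summing \eqref{cent} over dyadic shells gives $\|w\one_J(H_k)\chi(\sqrt{H_k})\|\lesssim(R/T)^\beta$ for $|J|\le1/T$. Let $\gamma$ be a Schwartz function with $|\gamma|\ge1$ on $[-2,2]$ and $\operatorname{supp}\hat\gamma\subset[-1/2,1/2]$. By Plancherel's theorem,
\begin{equation}\label{near}
\sum_j\|\one_{B_R}U(t_j)f\|^2\lesssim\frac1R\int\Big|\gamma\Big(\frac{t-t_1}T\Big)\Big|^2\|wU(t)f\|^2dt\lesssim m^{1-2\beta}\|f\|^2 .
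\end{equation}

In general, for an interval $I$ let $F_I=\sum_{t_j\in I}U(t_j)\varphi_j$ and $a_I^2=\sum_{t_j\in I}\|\varphi_j\|^2$. We use dyadic intervals of lengths $T'=2^lT$, $l\ge0$. Call two intervals of length $T'$ close if their distance is less than $C_2T'$, where $C_2$ is large. Then $\|\sum U(t_j)\varphi_j\|^2$ is the sum of $\langle F_I,F_{I'}\rangle$ over the close pairs of length $T$, and over the pairs which are not close but have close parents. Each interval has boundedly many partners. By the dual of \eqref{near}, the first group contributes $O(m^{1-2\beta})\sum\|\varphi_j\|^2$.

For a pair in the second group, fix $t'\in I'$. By \eqref{maxv}, the norm of $e^{it'H_k}F_{I'}$ outside $B_{C_2T'}$ is $O(m^{1/2}T'^{-2}a_{I'})$. By \eqref{cent}, the norm of $e^{it'H_k}F_I$ inside this ball is $O(m^{1/2}(R/T')^\beta a_I)$. Hence
$$|\langle F_I,F_{I'}\rangle|\lesssim\big(m^{1/2}(R/T')^\beta\Gamma_m+mT'^{-2}\big)a_Ia_{I'} .$$
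Summing over pairs and over $l$ gives $\Gamma_m^2\lesssim m^{1-2\beta}+m^{1/2-\beta}\Gamma_m$, which is the claim.
\end{proof}

\subsection{Absence of refocusing}

\begin{lemma}\label{spread}
There is $\ep_1>0$ with the following property. Let $L$ be of type $(\rho,R)$, $R\le t\le\rho^N$ and $\rho^2\le R(t/R)^{\ep_1}$. Then, for every ball $B$ of radius $t^{1/2}$,
$$\|\one_Be^{-itL}\chi(\sqrt L)\one_{B_\rho}\|\lesssim(R/t)^{\ep_1\beta}.$$
\end{lemma}

\begin{proof}
We may assume that $m=t/R$ is large. Put $\ell=\rho m^{\ep_1}$ and $\Lambda=t/\ell$. Then $\rho/\Lambda\le\ell/\Lambda\le m^{3\ep_1-1}$. For small $\ep_1$ this gives $\Lambda\ge t^{1/2}$ and $\Lambda\ge10\rho$. So $B\subset\{||x|-a|\le\Lambda\}$ for some $a\ge0$. Write $1=\chi_-+\chi_0+\chi_+$, with smooth functions of $(2t\lambda-a)/\Lambda$ supported in $(-\infty,-5]$, $[-6,6]$ and $[5,\infty)$ respectively. By \eqref{hb}, $\chi_0(\sqrt L)$ contributes $O(m^{-\ep_1\beta})$.

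Next write $e^{-it\lambda^2}\chi_\pm(\lambda)\tilde\chi(\lambda)=\int k_\pm(s)e^{-is\lambda}ds$, and let
$$I_\pm=\{s\in[t,3t]:\ \pm(s-a)\ge4\Lambda\}.$$
For $s\notin I_\pm$ we have $|s-2t\lambda|\ge\Lambda$ on the support of $\chi_\pm\tilde\chi$. Each integration by parts in $\lambda$ then gains a factor $\ell/|s-2t\lambda|$. Three of them give $\|k_\pm\|_{L^1(\R\setminus I_\pm)}\lesssim(\ell/\Lambda)^2$. It remains to estimate
$$\one_B\int_{I_\pm}k_\pm(s)Y(s)ds\,\one_{B_\rho}.$$

For $s\in I_-$ we have $B\subset\{|x|\ge s+3\Lambda\}$, and Lemma \ref{speed} (2) gives $O(\rho^{-\infty})$.

For $I_+$, the integral equals $F(\sqrt L)Y(3t)$, where $F(\lambda)=\tilde\chi(\lambda)\int_{I_+}k_+(s)e^{i(3t-s)\lambda}ds$. This function is bounded, by the tail estimate for $k_+$. For $s\in I_+$ we have $B\subset B_{s-3\Lambda}$, so Lemma \ref{speed} (2) gives $\one_BF(\sqrt L)\one_{|x|\ge3t-\Lambda}=O(\rho^{-\infty})$. Finally, by \eqref{ha},
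$$\|\one_{B_{3t-\Lambda}}Y(3t)\one_{B_\rho}\|^2\lesssim m^{\alpha-(1-3\ep_1)(1-\alpha)}.$$
Since $\alpha<1/2$, this is $O(m^{-2\ep_1})$ for small $\ep_1$.
\end{proof}

Put $\vartheta=1/40$. We call a pair of real functions $(\zeta,\psi)$ \emph{outgoing} if, for some unit vector $\omega$,
$$\zeta\in C_0^\infty(\{1/2<|x|<2,\ x\cdot\omega>-|x|/2\}),\qquad\psi\in C_0^\infty(\{|\xi-\omega|<\vartheta\}).$$
Let $\zeta_S=\zeta(\cdot/S)$ and $D=-i\nabla$. Let $\mathcal P_S$ be the set of functions $\zeta_S\psi(D)\varphi_0$, where $\|\varphi_0\|\le1$ and $\varphi_0$ is supported in a ball of radius $S^{1/2}$.

\begin{proposition}\label{out}
There is $\ep>0$ such that, for an outgoing pair, $S\ge C_0k$, $\varphi\in\mathcal P_S$, $t>0$ and every ball $B$ of radius $t^{1/2}$,
$$\|\one_{B_{S/200}}U(t)\varphi\|\lesssim S^{-\ep},\qquad\|\one_BU(t)\varphi\|\lesssim(S/t)^\ep .$$
\end{proposition}

\begin{proof}
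The value of $\ep$ may decrease from line to line. If $t\ge(2S)^{2/\ep_1}$, use \eqref{cent}, and Lemma \ref{spread} with $\rho=R=t^{\ep_1/2}$. We may thus assume that $t\le(2S)^{2/\ep_1}$ and that $S$ is large. Errors $O(S^{-\ep})$ are then acceptable in both estimates.

We may assume that $\zeta_S\varphi_0$ is supported within $2S^{1/2}$ of a point $x_*\in\operatorname{supp}\zeta_S$. Put $z=x-x_*$ and $\varphi'=\one_{|z|\le3S^{1/2}}\psi(D)\zeta_S\varphi_0$. Then $\varphi'=\psi(D)\zeta_S\varphi_0+O(S^{-\infty})=\varphi+O(S^{-1})$. Let $\tilde Y,\tilde U$ be the propagators of $H_{k,S}$. By Lemma \ref{types} (2), Corollary \ref{hc} and Lemma \ref{spread} apply to them and to $\varphi'$ in the variable $z$, with $\rho^2=R=C_1S$. We claim that
\begin{equation}\label{avoid}
\|\one_{|x|\le(S+t)/60}\,\tilde U(t)\varphi'\|\lesssim S^{-\ep}.
\end{equation}
For $t\ge10S$ this region lies in $\{|z|\le t\}$, and \eqref{hd} applies.

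Let $t\le10S$, $s=2t$ and $s_1=S^{3/5}$. We first show that $\tilde Y(s)\varphi'$ is $O(S^{-\ep})$ in $L^2(|x|<S/4)$. For $s\le s_1$ this follows from Lemma \ref{speed}, so let $s>s_1$. The potential of $H_{k,S}$ is $O(1/S)$. With $F(\lambda)=e^{-is_1\sqrt\lambda}\chi(\sqrt\lambda)$, Duhamel's formula gives
$$\|F(H_{k,S})-F(-\Delta)\|\lesssim S^{-1}\int|\sigma\hat F(\sigma)|d\sigma\lesssim S^{-1}s_1^{3/2}=S^{-1/10}.$$
By non-stationary phase, $F(-\Delta)\varphi'$ is $O(S^{-\infty})$ outside $\{|z-s_1\omega|\le3\vartheta s_1\}$. Now use Lemma \ref{speed} (1) with $c=C/S$ between the times $s_1$ and $s$, and use \eqref{ha} with $\Lambda=\vartheta s_1$. They show that $\tilde Y(s)\varphi'$ is $O(S^{-\ep})$ outside the set
$$\{|z-s_1\omega|\le s-s_1+4\vartheta s_1\}\cap\{|z|\ge s-\vartheta s_1\}.$$
On this set $|z-s_1\omega|\le|z|-(1-5\vartheta)s_1$. Squaring gives $z\cdot\omega\ge(1-5\vartheta)|z|$, that is, $|z-|z|\omega|\le|z|/2$. Since $x_*\cdot\omega\ge-|x_*|/2$, we also have $|x_*+|z|\omega|\ge(|x_*|+|z|)/2$. Hence $|x|\ge|x_*|/2\ge S/4$ on this set, as required. The region in \eqref{avoid} is at distance at least $S/15$ from $\{|x|\ge S/4\}$, while $4\eta t\le S/250$. So \eqref{avoid} follows from \eqref{sub} and Lemma \ref{speed} (1).

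Now let $w(t)=b(100x/(S+t))\tilde U(t)\varphi'$. The potentials of $H_k$ and $H_{k,S}$ agree on the support of $w$. By \eqref{cacc} and \eqref{avoid}, the latter applied to both $\chi(\lambda)$ and $\lambda^2\chi(\lambda)$,
$$\|(i\partial_t-H_k)w(t)\|\lesssim(S+t)^{-1}S^{-\ep}.$$
Also $w(0)=U(0)\varphi+O(S^{-1})$ by Lemma \ref{speed} (1). Hence $U(t)\varphi=w(t)+O(S^{-\ep}\log S)$. The first estimate follows because $w=0$ on $B_{S/200}$. The second follows from Lemma \ref{spread} for $H_{k,S}$; it is trivial for $t\le C_1S$.
\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{Proof of Theorem \ref{main}}

We first prove that, for admissible $(p,q)$ with $1/\beta<p<\infty$,
\begin{equation}\label{goal}
\|U(t)f\|_{L^p(\R;L^q)}\lesssim\|f\| .
\end{equation}
Let $S_0=C_0k$, and let $S$ run over $2^jS_0$, $j\ge1$. Write $1=\zeta^0(x/S_0)+\sum_S\zeta^1_S$, with $\zeta^0\in C_0^\infty(\{|x|<2\})$ and $\zeta^1\in C_0^\infty(\{1/2<|x|<2\})$.

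\emph{The central region.} The function $w=\zeta^0(x/S_0)U(t)f$ satisfies
$$\|w(t)\|+S_0\|(i\partial_t-H_k)w(t)\|\lesssim\|U(t)f\|_{\Hs(B_{2S_0})}.$$
A time interval of length $S_0$ for $H_k$ corresponds to one of length $C_0/k\lesssim1$ for $H$. On each such interval we apply Assumption \ref{ass} (2) and Duhamel's formula. Summing with Proposition \ref{smooth} gives $\|w\|_{L^pL^q}\lesssim\|f\|$.

Since $p,q\ge2$ and the shells have bounded overlap, it remains to show that
\begin{equation}\label{sq}
\sum_S\|\zeta^1_SU(t)f\|_{L^pL^q}^2\lesssim\|f\|^2 .
\end{equation}

\emph{A single shell.} Let $\zeta\in C_0^\infty(\{1/2<|x|<2\})$, let $\psi$ be bounded, and set $T_Sf(t)=\psi(D)\zeta_SU(t)f$. Since $V^k=O(1/S)$ on the shell,
\begin{equation}\label{force}
\|T_Sf(t)\|+S\|(i\partial_t+\Delta)T_Sf(t)\|\lesssim\|U(t)f\|_{\Hs(B_{2S})}.
\end{equation}
We apply Lemma \ref{conc} on intervals of length $S$, with $\theta$ so small that $p(1-\theta)>1/\beta$. Summing with Proposition \ref{smooth} gives
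\begin{equation}\label{shell}
\|T_Sf\|_{L^pL^q}\lesssim\|f\|^{1-\theta}\Big(\sup_{t,y}\|T_Sf(t)\|_{L^2(|x-y|\le S^{1/2})}\Big)^\theta .
\end{equation}

\emph{Reduction to outgoing pairs.} Choose finitely many real $\psi_i\in C_0^\infty(\{|\xi-\omega_i|<\vartheta\})$, with $|\omega_i|=1$, whose sum $\Psi$ equals $1$ for $||\xi|-1|\le\eta$. By \eqref{force},
$$\zeta^1_SU(t+\sigma)f=e^{i\sigma\Delta}\zeta^1_SU(t)f+O(|\sigma|S^{-1}\|f\|).$$
Integrating against the Fourier transform of $\lambda\mapsto\tilde\chi(\sqrt\lambda)$ gives $\|(1-\Psi(D))\zeta^1_SU(t)\|\lesssim1/S$. By \eqref{shell}, the part $1-\Psi(D)$ has $L^pL^q$ norm $O(S^{-\theta}\|f\|)$, which is summable.

For each $i$ we split $\zeta^1=\zeta^++\zeta^-$, with $\pm x\cdot\omega_i>-|x|/2$ on the support of $\zeta^\pm$. The pair $(\zeta^+,\psi_i)$ is outgoing. Complex conjugation reverses $t$ and $\xi$, and turns $(\zeta^-,\psi_i)$ into an outgoing pair. So \eqref{sq} reduces to $\sum_S\|T_Sf\|^2_{L^pL^q}\lesssim\|f\|^2$ for a fixed outgoing pair.

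\emph{Almost orthogonality.} Let $\mathcal G_S=\{U(t)\varphi:t\in\R,\ \varphi\in\mathcal P_S\}$. Then \eqref{shell} reads
\begin{equation}\label{ref}
\|T_Sf\|_{L^pL^q}\lesssim\|f\|^{1-\theta}\sup_{g\in\mathcal G_S}|\langle f,g\rangle|^\theta .
\end{equation}
We claim that
\begin{equation}\label{corr}
|\langle g,g'\rangle|\lesssim(S/S')^\ep,\qquad g\in\mathcal G_S,\quad g'\in\mathcal G_{S'},\quad S\le S'.
\end{equation}
We may assume $S'\ge400S$. The inner product equals $\langle e^{-itH_k}\chi^2(\sqrt{H_k})\varphi,\varphi'\rangle$ for some $t\in\R$, $\varphi\in\mathcal P_S$ and $\varphi'\in\mathcal P_{S'}$. There are three cases, with $c>0$ small.
\begin{itemize}
\item If $t<0$, move the propagator onto $\varphi'$. The first estimate of Proposition \ref{out} applies, since $\varphi$ is supported in $B_{S'/200}$.
\item If $0\le t\le cS'$, use \eqref{maxv}.
\item If $t>cS'$, then up to $O(S'^{-\infty})$ the function $\varphi'$ is supported in boundedly many balls of radius $t^{1/2}$. The second estimate of Proposition \ref{out} applies.
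\end{itemize}
This proves \eqref{corr}.

By \eqref{ref} and \eqref{corr}, $\|T_{S'}g\|_{L^pL^q}\lesssim(S/S')^{\ep\theta}$ for $g\in\mathcal G_S$. Applying \eqref{ref} again, now to $f=T_{S'}^*F$, we get
$$\|T_ST_{S'}^*\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim(S/S')^{\ep\theta^2},\qquad S\le S'.$$
Schur's test gives $\|\sum_ST_S^*F_S\|^2\lesssim\sum_S\|F_S\|^2_{L^{p'}L^{q'}}$. This is the dual of the required bound, so \eqref{goal} is proved.

\emph{Summation over energies.} Let $p_*\le p<\infty$. Put $k_j=\sqrt E(1+\eta/2)^j$ and $f_j=\one_{[k_j^2,k_{j+1}^2)}(H)f$ for $j\ge0$. Take $\chi=1$ on $[1,1+\eta/2]$, and an admissible pair $(p_1,q_1)$ with $1/\beta<p_1<p_*$. By scaling, \eqref{goal} gives $\|e^{-itH}f_j\|_{L^{p_1}L^{q_1}}\lesssim\|f_j\|$.

Let $\Delta_l$, $l\ge0$, be the usual inhomogeneous Littlewood--Paley operators, and put $d_{jl}=\min(2^l/k_j,k_j/2^l)$. Since the form domain of $H$ is $\Hs$, we have $\|\Delta_le^{-itH}f_j\|\lesssim d_{jl}\|f_j\|$. Interpolation gives $\|\Delta_le^{-itH}f_j\|_{L^pL^q}\lesssim d_{jl}^{\,1-p_1/p}\|f_j\|$. The Littlewood--Paley inequality and Schur's test yield the homogeneous estimate. The case $p=\infty$ is trivial. The inhomogeneous estimate follows by duality and the Christ--Kiselev lemma \cite{CK}, since $\tilde p'<p$. \hfill$\Box$

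\subsection{Proof of Theorem \ref{opt}}

\emph{A necessary condition.} Let $V$ be bounded and $2\le p<\infty$. Suppose that
\begin{equation}\label{weak}
\|\one_{B_1}e^{-itH}\one_J(H)f\|_{L^p(\R;L^2)}\lesssim\|f\| ,
\end{equation}
as is the case if \eqref{Str} holds. Let $k^2\in J$, and let $w\in\mathcal H^2_{\rm loc}$ solve $(-\Delta+V)w=k^2w$, with $w\not\equiv0$ on $B_1$. We show that
\begin{equation}\label{nec}
\liminf_{T\to\infty}T^{-1/p}\|w\|_{L^2(B_T)}>0 .
\end{equation}
Let $J'\subset J$ have length $1/T$ and center $\lambda_0$. Each $f$ in the range of $\one_{J'}(H)$ equals $T^{-1}\int_0^Te^{it(\lambda_0-H)}g\,dt$, with $g$ in that range and $\|g\|\le2\|f\|$. Hence $\|\one_{B_1}\one_{J'}(H)\|\lesssim T^{-1/p}$.

Take $c>0$ with $H+c\ge0$, and an even $\gamma\in C_0^\infty((-1,1))$ with integral $2$. Set
$$F_T(\lambda)=T^{-1}\int\gamma(s/T)\cos(s\sqrt{k^2+c})\cos(s\sqrt{\lambda+c})ds .$$
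Then $F_T(k^2)\to1$ and $|F_T(\lambda)|\lesssim\langle T(\sqrt{\lambda+c}-\sqrt{k^2+c})\rangle^{-N}$. Therefore $\|\one_{B_1}F_T(H)\|\lesssim T^{-1/p}$. By finite speed of propagation, $F_T(H)\one_{B_{T+1}}w=F_T(k^2)w$ on $B_1$. This proves \eqref{nec}.

\emph{Parts} (1)--(3). For radial $V$, let $w_k$ be the radial solution at energy $k^2$ with $w_k(0)=1$. Write $y=r^{(n-1)/2}w_k=\varrho\sin\phi$ and $y'=k\varrho\cos\phi$. With $Q=V+(n-1)(n-3)/(4r^2)$, we have
$$\phi'=k-k^{-1}Q\sin^2\phi,\qquad(\log\varrho)'=(2k)^{-1}Q\sin2\phi .$$
Suppose $V$ has been defined for $r\le r_0$, where $r_0\ge2$. Continue it by $V=-v(r)\Phi(\phi(r))$, solving the resulting equation for $\phi$. Here $v=K/r$ or $v=1/(r\log r)$, and $\Phi$ is smooth and $\pi$-periodic with $|\Phi|\le1$. The mean $\bar m$ of $\Phi(\phi)\sin2\phi$ can be taken arbitrarily close to $2/\pi$. Since $\phi'=k+O(1/r)$, an integration by parts gives
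$$\log\varrho(r)=-\frac{\bar m}{2k}\int_{r_0}^rv(s)ds+O(1).$$
Therefore $T^{-1/p}\|w_k\|_{L^2(B_T)}\to0$, for a suitable $\Phi$, in each of the following cases:
\begin{itemize}
\item $v=K/r$, $p>2$ and $K/(\pi k)>1/2-1/p$, that is, $k^2<4\pi^{-2}E_p(K)$;
\item $v=1/(r\log r)$ and $p=2$.
\end{itemize}
List the relevant rational pairs $(k,p)$, each infinitely often. At the $j$-th stage, continue $V$ as above for the $j$-th pair, up to a radius $T\ge r_0+1$ with $T^{-1/p}\|w_k\|_{L^2(B_T)}<1/j$. The resulting potential violates \eqref{nec} for all listed pairs, and hence for all smaller $p$. This proves (1) and (3). For (2), at each stage choose $K$ large enough for the given pair, and first set $V=0$ up to a radius beyond which $\min(h(r),r)\ge K$.

\emph{Part} (4). Write $y=(y',y_n)$ and $V_\infty(y)=2-\one_{|y'|<A}$, with $A$ so large that $-\Delta_{y'}+V_\infty$ has an eigenvalue on $\R^{n-1}$. Take disjoint open caps in $\mathbb S^{n-1}$ with centers $\omega_j$. Choose $R_j\to\infty$ so fast that, with $\ell_j=R_j^{\mu/2}$, the ratio of $\ell_j/R_j$ to the radius of the $j$-th cap tends to $0$. Let $a=1$ within angle $A\ell_j/R_j$ of some $\omega_j$, and $a=2$ elsewhere.

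Suppose that \eqref{Str} holds, and let $k^2\in J$ and $f\in C_0^\infty$. In coordinates where $\omega_j$ is the last basis vector, put $f_j=\ell_j^{-n/2}e^{ikx_n}f((x-R_j\omega_j)/\ell_j)$ and
$$v_j(s,y)=\ell_j^{n/2}e^{ik^2t-ikx_n}(e^{-itH}f_j)(x),\qquad t=\ell_j^2s,\quad x=(R_j+2kt)\omega_j+\ell_jy .$$
Then $v_j$ solves the Schr\"odinger equation with data $f$ and potential $\ell_j^2V(x)$. Since $\ell_j^2=o(R_j)$, this potential tends to $V_\infty(y)$ almost everywhere, and boundedly on compact sets of $(s,y)$. Hence $v_j$ converges weakly to $e^{-is(-\Delta+V_\infty)}f$.

Moreover $\|(H-k^2)f_j\|\to0$, so $\|f_j-\one_J(H)f_j\|\to0$. The change of variables preserves admissible norms. Thus $-\Delta+V_\infty$ satisfies the global $L^pL^q$ estimate for $f\in C_0^\infty$, and by density for all $f\in L^2$. Now take for $f$ an eigenfunction in $y'$ times a Gaussian in $y_n$. The $L^q$ norm of the solution is comparable to $\langle s\rangle^{-2/(np)}$, which is not in $L^p(\R)$ for $n\ge2$. This is a contradiction. \hfill$\Box$

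\appendix
\section{A concentration lemma}\label{app}

Let $p_0=2(n+2)/n$ and $q_0=2(n^2+3n+1)/n^2$. We use the free Strichartz estimates \cite{KT} and their refinement \cite[Proposition 4.24]{KV}:
$$\|e^{it\Delta}f\|_{L^{p_0}_{t,x}}\lesssim\|f\|^{\frac{n+1}{n+2}}\Big(\sup_Q|Q|^{\frac{n+2}{nq_0}-\frac12}\|e^{it\Delta}\one_Q(D)f\|_{L^{q_0}_{t,x}}\Big)^{\frac1{n+2}},$$
where $Q$ runs over dyadic cubes. Call $g$ an \emph{atom} if its unitary Fourier transform is $|Q|^{-1/2}\one_Q(\xi)e^{it_0|\xi|^2-ix_0\cdot\xi}$ for some $Q,t_0,x_0$. H\"older's inequality between $L^{p_0}$ and $L^\infty$ gives $\theta_0>0$ with
\begin{equation}\label{KV}
\|e^{it\Delta}f\|_{L^{p_0}_{t,x}}\lesssim\|f\|^{1-\theta_0}\sup_{g\text{ atom}}|\langle f,g\rangle|^{\theta_0}.
\end{equation}
The next lemma is a quantitative form of the argument in \cite{Bou,BV}.

\begin{lemma}\label{conc}
Let $(p,q)$ be admissible with $2<p<\infty$, and let $\theta>0$ be small enough. Let $I$ be a compact interval, and let $v\in C(I;L^2)$ satisfy $\|v(t)\|+|I|\|(i\partial_t+\Delta)v(t)\|\le a$ on $I$. Then
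$$\|v\|_{L^p(I;L^q)}\lesssim a^{1-\theta}\mu^\theta,\qquad\text{where }\ \mu=\sup_{t\in I,\,y\in\R^n}\|v(t)\|_{L^2(|x-y|\le|I|^{1/2})}.$$
\end{lemma}

\begin{proof}
By scaling and homogeneity, we take $I=[0,1]$ and $a=1$. All admissible norms of $v$ are $O(1)$, so by interpolation it suffices to treat $p=q=p_0$. Let $0<\delta<1/2$. Errors below are measured in $L^{p_0}(I\times\R^n)$.

Divide $I$ into $m\sim\delta^{-2}$ equal intervals, and replace $v$ on each by the free solution with the same initial value. The total error is $O(m^{1/p_0-1})=O(\delta)$. From each initial value, subtract its projection on an atom repeatedly, as long as some atom has a coefficient larger than $\delta'=(\delta/m)^{1/\theta_0}$. This stops after at most $\delta'^{-2}$ steps, and \eqref{KV} bounds what remains. Hence
$$|v|\le\sum_{j\le\delta^{-C}}|e^{it\Delta}g_j|+O(\delta)$$
for some atoms $g_j$.

Up to symmetries, each $e^{it\Delta}g_j$ is one fixed function, bounded by $C\prod_{i=1}^n(1+|t|+|x_i|)^{-1/2}$. This bound belongs to $L^s(\R^{1+n})$ for all $s>2+2/n$, so its $L^{p_0}$ tails decay at a power rate. Let $1/\lambda_j$ be the side and $\xi_j$ the center of the cube of $g_j$. With $M=\delta^{-C'}$, and at the cost of a further error $O(\delta)$, we may restrict $e^{it\Delta}g_j$ to a tube
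$$\mathcal T_j=\{|t-t_j|\le M\lambda_j^2,\ |x-x_j-2(t-t_j)\xi_j|\le M\lambda_j\}.$$
Since $|e^{it\Delta}g_j|\le\lambda_j^{-n/2}$, we obtain
$$|v|\le\sum_j\min\big(|v|,\lambda_j^{-n/2}\one_{\mathcal T_j}\big)+O(\delta).$$
The $p_0$-th power of the norm of the $j$-th term is at most
$$\lambda_j^{-2}\iint_{\mathcal T_j\cap(I\times\R^n)}|v|^2\lesssim\min\big(\lambda_j^{-2},\,M(1+M\lambda_j)^n\mu^2\big)\lesssim M^{n+1}\mu^{4/(n+2)} .$$
Thus $\|v\|_{L^{p_0}}\lesssim\delta+\delta^{-C''}\mu^c$ for some $c>0$. Choosing $\delta$ as a small power of $\mu$ completes the proof.
\end{proof}

\end{document}
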